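\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ms}{\mathfrak{s}}

\begin{document}
\title{Denseness of Jones braid representations from a five-strand identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuperberg's theorem that the Jones representations
of braid groups are Zariski dense, for all parameters $t$ outside of the known
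exceptions. We show that the Temperley--Lieb idempotents and the scalars
generate all operators as a Lie algebra. This follows from one commutator
identity on five strands, which leads to an idempotent of rank one. The proof
uses no branching rule, recoupling formula, dimension count, classification
of subgroups, or computer calculation. The joint and real forms of the
theorem, including the theorem of Freedman, Larsen, and Wang, follow by the
same method.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the size of the image of the braid group $B_n$
in the representations that underlie the Jones polynomial. Freedman, Larsen,
and Wang \cite{FLW} proved that the image is dense at principal roots of unity
$t=\exp(2\pi i/r)$, with a few exceptions. Kuperberg \cite{Kup} extended their
result to all $t$ by passing to the Zariski topology. Our purpose is to give
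a simpler proof of his theorem.

\begin{theorem}[Kuperberg]\label{th:main}
Let $t\in\C^\times$, $n\ge4$, and $c\ge0$, and let $X=X(n\cdot1,c,t)$ be the
reduced Jones representation of $B_n$ with color $c$ at infinity. Assume one
of the following:
\begin{enumerate}
\item $t$ is not a root of unity;
\item $t$ has finite order $r\ge5$, and $r\ne6,10$;
\item $t$ has order $10$, and $n+c\ge5$.
\end{enumerate}
Then the action of $B_n$, and indeed that of $[B_n,B_n]$, is complex Zariski
dense in $\SL(X)$.
\end{theorem}

The two eigenspaces of the $i$th braid generator are the image and kernel of
an idempotent $p_i$ in the Temperley--Lieb algebra $\TL_n$. We derive
Theorem~\ref{th:main} from a statement about these idempotents alone.

\begin{theorem}\label{th:lie}
Suppose that $t$ is not a root of unity of order $2$, $3$, or $4$, and let $X$
be any irreducible $\TL_n$-module. Then $1,p_1,\dots,p_{n-1}$ generate
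$\End(X)$ as a Lie algebra.
\end{theorem}

Theorem~\ref{th:lie} makes the Lie algebra of the closure of $B_n$ an ideal,
so that the projective image is either finite or dense. A positivity argument
then excludes the finite case.

The method also recovers the joint and real versions of
Theorem~\ref{th:main} in \cite{Kup}. Neither is needed to prove that theorem.

\begin{theorem}\label{th:joint}
Let $X_1,\dots,X_\ell$ be Jones representations with the same $n$ and $t$ and
with distinct colors, each as in Theorem~\ref{th:main}. Then the action of
$[B_n,B_n]$ is complex Zariski dense in $\prod_k\SL(X_k)$.
\end{theorem}

\begin{corollary}\label{c:real}
In Theorem~\ref{th:joint}, let $H_k$ be $\SL((X_k)_\R)$ if $t$ is real,
$\SU(X_k)$ if $|t|=1$, and $\SL(X_k)$ otherwise. Then the action of
$[B_n,B_n]$ is real Zariski dense in $H=\prod_kH_k$. It is analytically dense
in $H$ in each of these cases:
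\begin{enumerate}
\item $t$ is a principal root of unity;
\item $\ell=1$ and the image of $B_n$ in $\PGL(X_1)$ is indiscrete;
\item $\ell=1$, $|t|=1$, and $t$ is not a root of unity.
\end{enumerate}
\end{corollary}

The proof in \cite{FLW} classifies compact groups generated by a conjugacy
class with two eigenvalues. The more elementary arguments of Aharonov and Arad
\cite{AA}, of Aharonov, Arad, Eban, and Landau \cite{AAEL}, and of Kuperberg
build up denseness from smaller subspaces, on which the actions must first be
shown to be independent. Kuperberg restricts to $B_{n-1}$ and proves
Theorems~\ref{th:main} and~\ref{th:joint} by a mutual induction. He needs the
splitting formula, twist eigenvalues, a change of basis, dimension
inequalities, triangle groups, and a computer search when $r=10$. Brunat and
Marin \cite{BM} use the same restriction over finite fields. Hulse, Liu, and
Marvian \cite{HLM} and Thiel \cite{Thiel} give general criteria of this kind
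for unitary representations. (Thiel's criterion starts from a three-strand
space of dimension at least $3$, which the Jones representations lack.) Our
induction passes instead to the image of $p_1$. This is a single irreducible
module on $n-2$ strands, so the question of independence does not arise.

Several ingredients are borrowed. The reduction to an irreducible adjoint
action and an infinite image is Kuperberg's, as is the use of Galois
automorphisms here. The finite images were determined by Jones \cite{Jones86},
and our positivity argument is the beginning of his argument in
\cite{Jones83}. Our first and third tools are elementary relatives of Gabber's
torus trick and of a theorem of Kostant; see Katz \cite[Ch.~1]{Katz}.
Truncation by $p_1$ is standard in Temperley--Lieb theory. For the Jones
representations at $t=1$, Theorem~\ref{th:lie} is contained in the work of
Kempe, Bacon, Lidar, and Whaley \cite{KBLW} and of Marin \cite{Marin}. For
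real $t\ge1$ it is essentially Kuperberg's corollary on the Potts model, which
he obtains from his main argument. What we believe to be new is the identity
\eqref{e:five} and the direct proof of Theorem~\ref{th:lie} that it yields.

Three tools from linear algebra are stated in Section~\ref{s:tools} and proved
in Section~\ref{s:toproofs}. Section~\ref{s:quantum} contains the
calculations, and Section~\ref{s:main} proves Theorems~\ref{th:lie}
and~\ref{th:main}. The joint and real versions are left to
Section~\ref{s:other}.

\section{Definitions for the main results}

\subsection{Geometry}

Vector spaces are finite-dimensional, and complex unless we say otherwise. For
operators we write $(\ad x)y=[x,y]=xy-yx$; for a group, $[\Gamma,\Gamma]$ is
the commutator subgroup. As in \cite{Kup}, a group $\Gamma$ is \emph{dense in}
$H$ when $\Gamma\cap H$ is. We use two textbook facts. A Zariski closed group
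of matrices is a Lie group with finitely many components, and $\fsl(X)$ is a
simple Lie algebra when $\dim X>1$.

\subsection{Quantum algebra}

Let $r$ be the order of $t$, possibly $\infty$. We assume throughout that
$r\ne2,3,4$. Put $\delta=-t^{1/2}-t^{-1/2}$, so that $\delta^2\ne0,1,2$, and
\[
\tau=\delta^{-2}=\frac1{t+2+t^{-1}}\notin\{0,\tfrac12,1\}.
\]
The algebra $\TL_n$ is spanned by the planar matchings in a rectangle with $n$
points on the left and $n$ on the right. The product is concatenation, and a
closed loop has the value $\delta$. The algebra is generated by the matchings
$e_1,\dots,e_{n-1}$, where $e_i$ joins points $i$ and $i+1$ on each side. The
elements $p_i=e_i/\delta$ satisfy
\begin{equation}\label{e:tl}
p_i^2=p_i,\qquad p_ip_{i\pm1}p_i=\tau p_i,\qquad
p_ip_j=p_jp_i\quad(|i-j|\ge2).
\end{equation}
The Kauffman bracket sends the $i$th braid generator to
$-t^{1/4}-t^{-1/4}e_i$, which is a scalar multiple of
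\[
s_i=(1-p_i)-t^{-1}p_i.
\]
Rescaling the generators does not change the image of $[B_n,B_n]$, so we let
$B_n$ act by the $s_i$.

Let $W(n\cdot1,c,t)$ be the $\TL_n$-module spanned by the planar matchings
with $n$ points on the left and $c$ on the right, modulo those that join two
points on the right. Write $A^*$ for the mirror image of $A$, and let
$\langle A,B\rangle$ be the coefficient of the identity matching in $A^*B$.
The \emph{reduced Jones representation} $X(n\cdot1,c,t)$ is the quotient of
$W(n\cdot1,c,t)$ by the kernel of this form. This agrees with the definition
in \cite{Kup}: the kernel is zero when $r=\infty$ \cite[\S4]{RSA}, and
otherwise the form used there, for $c\le r-2$, is a non-zero multiple of ours.

We need only the classical fact that the non-zero spaces $X(n\cdot1,c,t)$ are
irreducible $\TL_n$-modules and, for Section~\ref{s:other}, that they are
pairwise non-isomorphic \cite{GL}, \cite[\S3]{RSA}. (Irreducibility holds
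because $AB^*\in\TL_n$ sends $w$ to $\langle B,w\rangle A$, so any $w$ outside
the kernel generates $W$.)

\section{The tools}\label{s:tools}

\begin{lemma}[Corner]\label{l:corner}
Let $p\in\End(X)$ be an idempotent and let $V\subseteq\End(X)$ be a subspace.
\begin{enumerate}
\item If $[p,V]\subseteq V$ and $x\in V$, then $px(1-p)$ and $(1-p)xp$ lie
in $V$.
\item If $V$ is invariant under conjugation by $s=(1-p)+\mu p$, where
$\mu\ne0,\pm1$, then $[p,V]\subseteq V$.
\end{enumerate}
\end{lemma}

The second part lets us differentiate a braid generator even when it has
finite order.

\begin{lemma}[Ideal]\label{l:ideal}
Suppose that $1,x_1,\dots,x_m$ generate $\End(X)$ as a Lie algebra. If a
subspace $V\subseteq\End(X)$ contains $1$ and is invariant under every
$\ad x_i$, then $V=\C1$ or $V=\End(X)$.
\end{lemma}

\begin{lemma}[Rank one]\label{l:rank}
If a Lie algebra $L\subseteq\End(X)$ acts irreducibly on $X$ and contains an
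idempotent of rank one, then $L=\End(X)$.
\end{lemma}

\section{Proofs of the tools}\label{s:toproofs}

\begin{proof}[Proof of Lemma~\ref{l:corner}]
Split an operator $x$ into the three parts
\[
px(1-p),\qquad pxp+(1-p)x(1-p),\qquad (1-p)xp.
\]
The map $\ad p$ multiplies them by $1,0,-1$, and conjugation by $s$ multiplies
them by $\mu,1,\mu^{-1}$. Each list consists of distinct numbers. So the three
projections are polynomials in $\ad p$, and $\ad p$ is a polynomial in
conjugation by $s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ideal}]
The operators $x$ with $[x,V]\subseteq V$ form a Lie algebra, so $V$ is an
ideal of $\End(X)=\C1\oplus\fsl(X)$. Now use the simplicity of $\fsl(X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rank}]
Write the idempotent as $P=v\otimes\phi$, where $v\in X$, $\phi\in X^*$, and
$\phi(v)=1$. For $x\in L$, the operator $xP=(1-P)xP+\phi(xv)P$ lies in $L$ by
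Lemma~\ref{l:corner}. Let $U=\{u\in X: u\otimes\phi\in L\}$. If $u\in U$ and
$x\in L$, then
\[
[x,u\otimes\phi]P=xu\otimes\phi-\phi(xv)\,u\otimes\phi
\]
lies in $L$, so $xu\in U$. Since $v\in U$, irreducibility gives $U=X$. The
same argument for the transposed action shows that $v\otimes\psi\in L$ for all
$\psi\in X^*$. Hence $L$ contains every
\[
u\otimes\psi=[u\otimes\phi,v\otimes\psi]+\psi(u)P.\qedhere
\]
\end{proof}

\section{Quantum algebra}\label{s:quantum}

\begin{lemma}[Truncation]\label{l:trunc}
Let $X$ be an irreducible $\TL_n$-module with $\dim X>1$. Then $n\ge3$ and
$[p_1,p_2]\ne0$ on $X$; in particular $p_1\ne0,1$. Moreover, $Y=p_1X$ is
irreducible under the copy of $\TL_{n-2}$ generated by $p_3,\dots,p_{n-1}$.
\end{lemma}

\begin{proof}
The algebra $\TL_n$ is commutative for $n\le2$, so $n\ge3$. If $p_1$ and $p_2$
commute on $X$, then $\tau p_1=p_1p_2p_1=p_1p_2$ is idempotent, which forces
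$p_1=0$. Then $\tau p_{i+1}=p_{i+1}p_ip_{i+1}$ makes every $p_i$ zero,
contrary to $\dim X>1$.

For any matching $D$, the diagram $e_1De_1$ is a multiple of $e_1$ times a
matching on the last $n-2$ strands. So if $0\ne y\in Y$, then
$Y=p_1\TL_n\,y=p_1\TL_n\,p_1y=\TL_{n-2}\,y$.
\end{proof}

We will use the Jones--Wenzl projector on three strands,
\[
f_i=1-\frac{p_i+p_{i+1}-p_ip_{i+1}-p_{i+1}p_i}{1-\tau}.
\]
By \eqref{e:tl}, it is annihilated on both sides by $p_i$ and $p_{i+1}$, and
therefore $f_i^2=f_i$. Multiplying the numerator on both sides by $p_{i-1}$
gives $\tau p_{i-1}+(1-2\tau)p_{i-1}p_{i+1}$. Thus
\begin{equation}\label{e:pfp}
p_{i-1}f_i\,p_{i-1}=\frac{1-2\tau}{1-\tau}\,p_{i-1}(1-p_{i+1}).
\end{equation}
This formula drives both halves of the proof. Lemma~\ref{l:five} uses that its
coefficient is non-zero, and Lemma~\ref{l:inf} uses the sign of the
coefficient.

\begin{lemma}[Five strands]\label{l:five}
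Let $n\ge5$, and let $L$ be a Lie algebra of operators on a $\TL_n$-module. If
$L$ contains $1,p_1,p_2,p_3,p_4$, then it contains $p_1[p_3,p_4]$.
\end{lemma}

\begin{proof}
If $i,j\le4$ and $|i-j|=1$, then $p_ip_j=p_ip_j(1-p_i)+\tau p_i$ lies in $L$
by Lemma~\ref{l:corner}. Hence $f=f_3$ lies in $L$. Since $fp_3=p_3f=0$, the
same lemma shows that $L$ contains
\begin{align*}
x&=[\,p_3(p_1p_2)(1-p_3),\,f\,]=p_3p_1p_2f,\\
y&=[\,f,\,(1-p_3)(p_2p_1)p_3\,]=fp_2p_1p_3.
\end{align*}
By \eqref{e:pfp} and \eqref{e:tl},
\[
xy=\frac{1-2\tau}{1-\tau}\,p_3(p_1p_2p_1)(1-p_4)p_3=\tau(1-2\tau)\,p_1p_3.
\]
The product $yx$ begins and ends with $f$, so $p_4$ annihilates it on both
sides. Therefore
\begin{equation}\label{e:five}
\bigl[[x,y],p_4\bigr]=\tau(1-2\tau)\,p_1[p_3,p_4],
\end{equation}
and $\tau(1-2\tau)\ne0$.
\end{proof}

The next lemma accounts for the exception at $r=10$.

\begin{lemma}[Exception]\label{l:exc}
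Let $X=X(n\cdot1,c,t)$ with $n\ge4$ and $\dim X>1$. If $p_1(1-p_3)=0$ on $X$,
then $(n,c)=(4,0)$.
\end{lemma}

\begin{proof}
The hypothesis says that $p_3=1$ on $Y=p_1X$, which is non-zero by
Lemma~\ref{l:trunc}. If $n\ge5$, then $p_3p_4p_3=\tau p_3$ makes the
idempotent $p_4$ act on $Y$ as the scalar $\tau$, which is impossible. If
$n=4$ and $c>0$, then $e_1e_3$ annihilates $X$, because none of its strands
crosses from left to right. So $p_3=0$ on $Y$, again a contradiction.
\end{proof}

\begin{lemma}[Infinite image]\label{l:inf}
If $X$ is as in Theorem~\ref{th:main} and $\dim X>1$, then the image of $B_n$
in $\PGL(X)$ is infinite.
\end{lemma}

\begin{proof}
Suppose that it is finite. Both $1$ and $-t^{-1}$ are eigenvalues of $s_1$, so
$t$ is a root of unity. The group $\Gamma$ generated by the $s_i$ then has
finitely many determinants, hence finitely many scalars, so $\Gamma$ is
finite.

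Let $k$ be coprime to $r$, and apply to the matrices $p_i$ an automorphism of
$\C$ that takes $t$ to $\exp(2\pi ik/r)$. The group $\Gamma$ stays finite,
non-zero matrices stay non-zero, and \eqref{e:tl} and \eqref{e:pfp} now hold
with
\[
\tau^{-1}=2+2\cos(2\pi k/r).
\]
Choose a $\Gamma$-invariant positive definite Hermitian form. Then each $s_i$
is unitary, so its spectral projection $p_i$ is an orthogonal projection.

If $r\ne10$, take
\[
k=\begin{cases}
(r-1)/2 & r\text{ odd},\ r\ge5,\\
r/2-1 & r\equiv0\pmod 4,\ r\ge8,\\
r/2-2 & r\equiv2\pmod 4,\ r\ge14.
\end{cases}
\]
In each case $k$ is coprime to $r$ and $1/3<k/r<1/2$, so $\tau>1$. But
$p_1\ne0$ gives $\tau=\|p_1p_2p_1\|\le1$.

If $r=10$, take $k=3$. Then $1/2<\tau<1$, so the coefficient in \eqref{e:pfp}
is negative. Both $f_2$ and $p_1(1-p_3)$ are orthogonal projections. For
$i=2$, the left side of \eqref{e:pfp} is therefore positive semidefinite and
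the right side is negative semidefinite. Hence $p_1(1-p_3)=0$, and
Lemma~\ref{l:exc} contradicts $n+c\ge5$.
\end{proof}

\section{Proof of the main results}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{th:lie}]
We use induction on $n$. Let $L$ be the Lie algebra generated by
$1,p_1,\dots,p_{n-1}$ on $X$. We may assume that $\dim X>1$. By
Lemma~\ref{l:rank}, it is enough to find an idempotent of rank one in $L$. If
$Y=p_1X$ is a line, then $p_1$ is such an idempotent.

Otherwise $\dim Y>1$. Identify $\End(Y)$ with $p_1\End(X)p_1$, and let
$V=L\cap\End(Y)$. Then $V$ contains $p_1$, the identity of $Y$. It is
invariant under $\ad p_3,\dots,\ad p_{n-1}$, because $p_3,\dots,p_{n-1}$ lie
in $L$ and commute with $p_1$. By Lemma~\ref{l:trunc}, $Y$ is an irreducible
$\TL_{n-2}$-module. The same lemma, applied to $Y$, shows that $n\ge5$ and
that $[p_3,p_4]\ne0$ on $Y$. By Lemma~\ref{l:five}, $V$ contains this
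commutator, which is non-zero and traceless and so is not a scalar. The
inductive hypothesis for $Y$ and Lemma~\ref{l:ideal} now give $V=\End(Y)$,
which contains an idempotent of rank one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $\dim X>1$. Let $\Gamma$ be the image of $B_n$, let $G$ be
the Zariski closure of $\C^\times\Gamma$ in $\GL(X)$, and let $\mg$ be its Lie
algebra. Then $\mg$ contains $1$ and is invariant under conjugation by each
$s_i$. Since $t\ne\pm1$, Lemma~\ref{l:corner} shows that it is invariant under
each $\ad p_i$. By Theorem~\ref{th:lie} and Lemma~\ref{l:ideal}, either
$\mg=\C1$ or $\mg=\End(X)$. In the first case $G/\C^\times$ is finite,
contrary to Lemma~\ref{l:inf}. Thus $G=\GL(X)$.

The map $(g,h)\mapsto ghg^{-1}h^{-1}$ is Zariski continuous and ignores scalar
factors. So the closure of $[\Gamma,\Gamma]\subseteq\SL(X)$ contains every
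commutator in $\GL(X)$, and these generate $\SL(X)$.
\end{proof}

\begin{remark}
We never used the restriction $c\le r-2$, so Theorem~\ref{th:main} also holds
for the irreducible $\TL_n$-modules with larger $c$. The excluded orders each
have one visible cause. The definition of $p_i$ fails at $r=2$, that of $f_i$
fails at $r=3$, and \eqref{e:five} degenerates at $r=4$. The second part of
Lemma~\ref{l:corner} does not apply at $r=1$. At $r=6$, and at $r=10$ with
$(n,c)=(4,0)$, only Lemma~\ref{l:inf} fails.
\end{remark}

\section{Other results}\label{s:other}

In this section we discard the factors with $\dim X_k\le1$. Let
$\ms=\bigoplus_k\fsl(X_k)$, the Lie algebra of $\prod_k\PGL(X_k)$.

\begin{lemma}[Independence]\label{l:indep}
If a complex subspace of $\ms$ is invariant under every $\ad p_i$ and has a
non-zero projection to every summand, then it equals $\ms$.
\end{lemma}

\begin{proof}
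By Theorem~\ref{th:lie}, each summand is an irreducible module for the
operators $\ad p_i$. It suffices to show that no two of these modules are
isomorphic. Suppose that $\fsl(X)$ and $\fsl(X')$ are, and write $p_i'$ for
the action on $X'$. By Theorem~\ref{th:lie}, the $\ad p_i$ generate a copy of
$\End(X)/\C1$. We therefore obtain an isomorphism of Lie algebras
$\End(X)/\C1\to\End(X')/\C1$ that takes $p_i$ to $p'_i$. In suitable bases,
any such isomorphism is $x\mapsto x$ or $x\mapsto-x^T$ \cite[Ch.~IX]{Jac}.

The $p_i$ are conjugate to one another, so each has spectrum $\{0,1\}$, and
likewise for the $p_i'$. Hence either $p_i'=p_i$ for all $i$, or
$p_i'=1-p_i^T$ for all $i$. The first is impossible because $X\not\cong X'$.
In the second case the operators $1-p_i$ satisfy \eqref{e:tl} on $X$, so
\[
0=(1-p_2)(1-p_3)(1-p_2)-\tau(1-p_2)=(1-\tau)f_2.
\]
By \eqref{e:pfp} and Lemma~\ref{l:exc}, $X$ has color $0$. By symmetry so does
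$X'$, but the colors are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:joint}]
Let $\mg\subseteq\ms$ be the Lie algebra of the Zariski closure of the image
of $B_n$ in $\prod_k\PGL(X_k)$. It is invariant under every $\ad p_i$ by
Lemma~\ref{l:corner}, and it has a non-zero projection to every summand by
Lemma~\ref{l:inf}. Thus $\mg=\ms$. Now take commutators as in the proof of
Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:real}]
The $s_j$ preserve a real structure $(X_k)_\R$ when $t$ is real, and a
non-degenerate Hermitian form when $|t|=1$ \cite[\S2]{Kup}. The form is
definite when $t$ is a principal root of unity \cite{Jones83}. Case 3 is part
of case 2, since there $s_1$ generates an indiscrete subgroup.

Let $G$ be the closure of the image of $B_n$ in $\prod_k\PGL(X_k)$ in the
relevant topology, and let $\mg$ be its real Lie algebra. Then $\mg$ has a
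non-zero projection to every summand of $\ms$. In case 2 this is the
hypothesis. In the real Zariski case and in case 1, it follows from
Lemma~\ref{l:inf}, because $G$ has finitely many components.
Lemmas~\ref{l:corner} and~\ref{l:indep} now give $\mg+i\mg=\ms$.

If $t$ is real or $|t|=1$, then $\mg$ lies in the Lie algebra of $H$, which is
a real form of $\ms$, so the two are equal. Otherwise, with $\mu=-t^{-1}$, the
five numbers $1,\mu^{\pm1},\bar\mu^{\pm1}$ are distinct. Then both $\ad p_j$
and $i\ad p_j$ are real polynomials in conjugation by $s_j$. So $\mg$ contains
\[
\sum_j[p_j,\mg+i\mg]=\sum_j[p_j,\ms],
\]
which is $\ms$ by Lemma~\ref{l:indep}. In all cases $G$ contains the image of
the connected group $H$. Since $H=[H,H]$, taking commutators finishes the
proof.
\end{proof}

\end{document}
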